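\documentclass[12pt]{article}
\usepackage[cm]{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{table}{section}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\smp}{\operatorname{top}}
\newcommand{\ball}{\operatorname{ball}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\List}{\mathcal{L}}

\title{Linear Size Reliable Spanners for Every Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A spanner is reliable if deleting any set $B$ of vertices, however large,
spoils the short paths of only $\vartheta|B|$ other vertices. When $B$ is
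chosen obliviously, a linear number of edges is known to suffice for points on
a line. For general metrics, and even for trees, the known constructions pay
polylogarithmic factors.

We show that these factors are unnecessary. Every $n$-point metric has an
$O(\log n)$-spanner with $O(n)$ edges that is reliable in expectation. More
generally, for every $k$, stretch $(4k+1)(1+\eps)$ is achieved with
$O(n^{1+1/k})$ edges. Up to the constant in the stretch, this is optimal even
if nothing fails. For trees, planar graphs, and graphs excluding a fixed minor,
we get stretch $2+\eps$ with $O(n)$ edges, where stretch $2$ is known to
require $\Omega(n\log n)$ edges.
\end{abstract}

\section{Introduction}

\paragraph{Motivation.}
A spanner represents a metric by a sparse network whose shortest paths
approximate the original distances. The basic theorem of the subject says that
every $n$-point metric has a spanner with stretch $2k-1$ and $O(n^{1+1/k})$
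edges \cite{ADDJS93}. In particular, logarithmic stretch needs only $O(n)$
edges. Such networks can be very fragile, as removing one hub may disconnect
everything. We ask how many more edges are needed if the network has to stay
useful after a large part of it is destroyed.

\paragraph{Background.}
Bose, Dujmovi\'c, Morin and Smid \cite{BDMS13} proposed to measure the effect
of an attack $B$ by the number of surviving vertices that must be given up so
that all other pairs keep short paths. The spanner is
\emph{$\vartheta$-reliable} \cite{BHO20} if this number is at most
$\vartheta|B|$. If the attacker sees the graph, constant stretch requires
$\Omega(n\log n)$ edges already on the line \cite{BDMS13}.

Buchin, Har-Peled and Ol\'ah \cite{BHO19} got around this bound by using a
random graph and an attacker who does not see its edges. They obtained $O(n)$
edges on the line, and $O(n(\log\log n)^2\log\log\log n)$ edges in
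$\mathbb{R}^d$, and they asked for similar results for general metrics.
Har-Peled, Mendel and Ol\'ah \cite{HMO21} gave the first constructions for
general, tree and planar metrics, with sizes that depend on the spread $\Phi$.
Filtser and Le \cite{FL22} removed this dependence and reduced the stretch.
Further constructions appear in \cite{Fil23,FGN24,ES26}.

\paragraph{Limitations of previous constructions.}
These works cover the metric by simpler objects (clusters, orderings, or
ultrametrics), make each object reliable, and add up the losses. Logarithmic
factors come from the number of objects that contain a point, and again from
the cost of protecting one object. None of the resulting bounds is linear; see
Table~\ref{tab:summary}.

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|l|}
\hline
metric & stretch & \# edges & reference\\
\hline\hline
general & $O(k)$ & $O(kn^{1+1/k}\log^2\Phi\log n)$ & \cite{HMO21}\\
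 & $8k+\eps$ & $n^{1+1/k}\log^{O(1)}n$ & \cite{FL22}\\
 & $O(\log n)$ & $n\log^3 n\,(\log\log n)^{O(1)}$ & \cite{FGN24}\\
 & $(4k+1)(1+\eps)$ & $O(n^{1+1/k})$ & Theorem~\ref{thm:general}\\
 & $O(\log n)$ & $O(n)$ & Theorem~\ref{thm:general}\\
\hline
doubling dimension $d$ & $O(k)$ & $2^{O(d/k)}n\log^{O(1)}n$ & \cite{Fil23}\\
 & $O(k)$ & $O(2^{O(d/k)}n)$ & Theorem~\ref{thm:general}\\
\hline
tree & $<2$ & $\Omega(n^2)$ & \cite{FL22}\\
 & $2$ & $\Omega(n\log n)$ & \cite{BKK24}\\
 & $2$ & $O(n\log^3n)$ & \cite{FL22}\\
 & $2+\eps$ & $O(n)$ & Theorem~\ref{thm:tree}\\
\hline
planar, minor-free & $2+\eps$ & $O(n\log^5n)$ & \cite{FL22}\\
 & $2+\eps$ & $O(n)$ & Theorem~\ref{thm:minor}\\
\hline
\end{tabular}
\caption{Spanners that are $\vartheta$-reliable in expectation, for fixed
$\vartheta$ and $\eps$.}
\label{tab:summary}
\end{table}

\paragraph{The problem.}
Does reliability against oblivious attacks have an asymptotic price at all? In
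particular, is the linear bound on the line special to one dimension, or does
every metric have a reliable spanner of linear size and logarithmic stretch?

\paragraph{Our results.}
We show that the price is only a constant factor. For fixed $\vartheta$ and
$\eps$, we construct the following spanners, all $\vartheta$-reliable in
expectation.
\begin{itemize}
\item For every metric and every integer $k\ge1$, a spanner with stretch
$(4k+1)(1+\eps)$ and $O(n^{1+1/k})$ edges. The hidden constant does not depend
on $k$, so $O(n)$ edges give stretch $O(\log n)$. For large $k$, this also
roughly halves the stretch of \cite{FL22}.
\item For any $n$ vertices of a weighted tree, planar graph, or graph excluding
a fixed minor, a $(2+\eps)$-spanner with $O(n)$ edges. By the lower bounds in
Table~\ref{tab:summary}, these families have reliable spanners of linear size
and constant stretch $s$ if and only if $s>2$.
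\end{itemize}
The first result is a case of Theorem~\ref{thm:main}, which turns sparse
partitions of a metric into a reliable spanner, with no overhead that depends
on $n$ or on the spread. All our sizes are nearly linear in $1/\vartheta$.

\paragraph{Main idea.}
We group the points into a hierarchy of clusters, called nodes, and put all
points in one random order. The \emph{leader} of a node is its first surviving
point, and our paths go from leader to leader. To connect the leaders of two
nodes, it is usually enough to connect the first few points of one to the first
few points of the other.

A point can take part in such connections at many distance scales, and each is
an opportunity to fail. We therefore account by the \emph{cardinality} of a
node instead of its diameter. Call a node \emph{light} if a larger node is
nearby. We build the hierarchy so that each point lies, in expectation, in only
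$O(1)$ light nodes of cardinality about $2^j$. There are then only $O(n/2^j)$
such nodes over all scales. Each can afford a sample of size polynomial in $j$,
and this makes the losses summable over $j$.

A node that is not light may have tiny neighbors at a great many scales. A tiny
neighbor can afford only $O(1)$ edges to it, so these connections fail with
constant probability. We make the large node absorb its neighbors at once. This
dilutes the attack inside it, and an inequality of Carleson type bounds the
total loss over all scales.

\paragraph{Comparison to previous work.}
Shadows of an attack come from \cite{BHO20}, and the use of more edges at the
sparser levels of a structure comes from \cite{BHO19}. Random hubs inside a
cluster were used in \cite{HMO21}. Closest to Section~\ref{sec:hier} is the
spanner of Filtser, Gitlitz and Neiman \cite{FGN24} for hierarchically
separated trees, which joins samples of children to samples of their parents
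and has $n(\log\log n)^{O(1)}$ edges. Our partitions use the known random shift
method \cite{MPVX15,EN19,FGV21}, and our merging step uses random mating
\cite{MR85}. For trees, the idea of reaching stretch $2$ through a hub close to
a common ancestor is adapted from \cite{FL22}. Ordinary $(2+\eps)$-spanners of
linear size for subsets of a tree were given in \cite{BKK24}. The new
ingredients are the accounting by cardinality, the hierarchy that supports it,
and the treatment of connections between nodes of very different sizes.

\paragraph{Paper organization.}
Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:hier} connects
the leaders of an arbitrary hierarchy. This is applied to general metrics in
Section~\ref{sec:general}, and to trees and minor-free graphs in
Section~\ref{sec:trees}.

\section{Preliminaries}\label{sec:prelim}

Let $(P,\mathsf d)$ be a metric space with $n\ge2$ points. Graphs have vertex
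set $P$, and an edge $xy$ has length $\mathsf d(x,y)$. Logarithms are in base
$2$, and $\Ot(x)$ stands for $O(x\log^{O(1)}(2x))$. In particular, a bound such
as $\Ot(\vartheta^{-1})\,n$ hides no dependence on $n$.

\begin{definition}[Reliable spanner]
Let $G$ be a graph, $s\ge 1$, and $B\subseteq P$ an \emph{attack}. A set
$B^+\supseteq B$ is a \emph{damaged set} if every two points $u,w\notin B^+$
are connected in $G\setminus B$ by a path of length at most
$s\cdot\mathsf d(u,w)$. The \emph{loss} is the minimum of $|B^+\setminus B|$
over all damaged sets. A random graph is a \emph{$\vartheta$-reliable
$s$-spanner in expectation} if, for every fixed $B$, its expected loss is at
most $\vartheta|B|$.
\end{definition}

Taking $B=\emptyset$ shows that such a graph is an $s$-spanner with probability
one.

\begin{definition}[Hierarchy]
A \emph{hierarchy} is a rooted tree whose leaves are the points of $P$. We use
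the same symbol for a node and for the set of leaves below it. A node may have
a single child, and it counts as its own ancestor and descendant. The
\emph{rank} of a node $X$ is $\lfloor\log|X|\rfloor$. An \emph{exit node} is a
node whose parent has larger rank.
\end{definition}

A node with a sibling of at least its own size is an exit node. Hence all
children of a node, except possibly one largest child, are exit nodes. It
follows that the nodes of rank $j$ form disjoint vertical paths, which we call
\emph{chains}. The top nodes of these chains are pairwise disjoint sets, and
they include all exit nodes of rank $j$. So there are at most $n/2^j$ chains,
and at most $n/2^j$ exit nodes, of rank $j$.

Given an attack $B$, the \emph{density} of a nonempty set $X$ is
$\beta(X)=|X\cap B|/|X|$. The \emph{$\alpha$-shadow} of $B$ is the union of all
nodes of density greater than $\alpha$. The second part of the next lemma is a
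special case of the dyadic Carleson embedding theorem.

\begin{lemma}\label{lem:shadow}
For $\alpha>0$, the $\alpha$-shadow has at most $|B|/\alpha$ points. Further,
suppose the nodes have weights $\omega(X)\ge0$, and the descendants of every
node $W$ have total weight at most $\gamma|W|$. Then
$\sum_X\omega(X)\beta(X)^2\le2\gamma|B|$.
\end{lemma}
\begin{proof}
The topmost nodes of density greater than $\alpha$ are disjoint, so their total
size is at most $|B|/\alpha$. Every node of density greater than $\alpha$ is a
descendant of one of them. Therefore
\[
\sum_X\omega(X)\beta(X)^2
=\int_0^1 2\alpha\sum_{X:\,\beta(X)>\alpha}\omega(X)\,d\alpha
\le\int_0^12\alpha\cdot\frac{\gamma|B|}{\alpha}\,d\alpha=2\gamma|B|.\qedhere
\]
\end{proof}

\paragraph{Samples and leaders.}
Put $P$ in a uniformly random order. Let $\smp_g(X)$ be the first $g$ points of
$X$, or all of $X$ if $|X|\le g$. If $X\not\subseteq B$, its \emph{leader}
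$\ell(X)$ is the first point of $X\setminus B$. Note that
$\smp_g(X)\not\subseteq B$ implies $\ell(X)\in\smp_g(X)$.

\begin{lemma}\label{lem:sample}
For a fixed nonempty set $X$ and an integer $g\ge1$, we have
\[
\Prob[\smp_g(X)\subseteq B]\le\beta(X)^g
\qquad\text{and}\qquad
|X\setminus B|\cdot\Prob[\smp_g(X)\subseteq B]\le|X\cap B|/g .
\]
\end{lemma}
\begin{proof}
Let $\beta=\beta(X)$. If $|X|\le g$, the event occurs only when $\beta=1$.
Otherwise we draw $g$ points without replacement, and each lies in $B$ with
probability at most $\beta$, given that the earlier ones do. For the second
claim, write $|X\setminus B|\beta^g=|X\cap B|(1-\beta)\beta^{g-1}$, and use
$g(1-\beta)\beta^{g-1}\le(1-\beta)\sum_{i=0}^{g-1}\beta^i\le1$.
\end{proof}

The sample sizes depend on a parameter $\nu\in(0,1/2]$, which will be a small
multiple of $\vartheta$. For integers $j\ge0$, let
\[
\lambda=\log\frac1\nu,\qquad
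\kappa=\frac{\lambda^4}{\nu},\qquad
g_j=\Bigl\lceil\frac{2(j+\lambda)^2}{\nu}\Bigr\rceil,\qquad
\mu_j=\min\Bigl(1,\frac{g_j}{2^j}\Bigr).
\]

\begin{lemma}\label{lem:width}
The sequence $g_j$ is nondecreasing, and
\begin{enumerate}
\item[(a)] $\sum_j1/g_j\le\nu$,
\item[(b)] $(1-\nu)^{g_j-2}\le\nu2^{-j}$,
\item[(c)] $(j+1)g_j^2/2^j=O(2^{-j/4})$ for $j\ge4\lambda$,
\item[(d)] $\sum_j\mu_j=O(\lambda)$ and $\sum_jg_j\mu_j=O(\kappa)$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $\lambda\ge1$, the sum in (a) is at most $(\nu/2)\sum_j(j+1)^{-2}\le\nu$.
Since $(j+\lambda)/\nu\ge2$, we have $g_j-2\ge(j+\lambda)/\nu$, so the left side
of (b) is at most $e^{-j-\lambda}\le\nu2^{-j}$. For $j\ge4\lambda$ we have
$1/\nu\le2^{j/4}$, so $g_j=O(j^22^{j/4})$, which gives (c). In (d), the terms
with $j\ge4\lambda$ add up to $O(1)$ by (c). The other $O(\lambda)$ terms have
$\mu_j\le1$ and $g_j=O(\lambda^2/\nu)$.
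\end{proof}

Each hierarchy will handle a sparse sequence of distance scales. A few such
sequences cover all distances.

\begin{lemma}\label{lem:scales}
Let $\Lambda\ge2$ and $\eta\in(0,1/20]$, and let $\mathsf d_{\min}$ be the
minimum distance in $P$. There is a set of $\lceil\log_{1+\eta}\Lambda\rceil$
\emph{base scales}, all smaller than $\mathsf d_{\min}/2$, with the following
property. For all distinct $u,w\in P$, there are a base scale $r_0$ and an
integer $i\ge1$ such that $r_i=r_0\Lambda^i$ satisfies
\begin{equation}\label{eq:scale}
(1-3\eta)r_i\le\mathsf d(u,w)\le(1-2\eta)r_i .
\end{equation}
\end{lemma}
\begin{proof}
Take the numbers $(1+\eta)^b\,\mathsf d_{\min}/(2\Lambda)$, for integers
$0\le b<\lceil\log_{1+\eta}\Lambda\rceil$. In the sorted list of all values
$r_0\Lambda^i$ with $i\ge0$, consecutive ratios are at most
$1+\eta\le(1-2\eta)/(1-3\eta)$. So one of the values satisfies
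\eqref{eq:scale}. It exceeds $\mathsf d_{\min}$, and thus $i\ge1$.
\end{proof}

\section{Reliable connections in a hierarchy}\label{sec:hier}

This section does not use the metric. We build a graph of linear size in which,
after an attack, almost every point can climb a given hierarchy along the
leaders of its ancestors.

\subsection{Construction}\label{sec:hier-constr}

The input is the parameter $\nu$ and a hierarchy in which every node has at
most one \emph{designated} child. Fix also one largest child of each internal
node. The \emph{partners} of an exit node $X$ are $X$ itself, its parent, the
largest child of its parent, and the designated child of its parent, if there
is one. Choose the random order of $P$. The graph $H$ has two kinds of edges.
\begin{enumerate}
\item[(i)] For each exit node $X$ of rank $j$, and each partner $L$ of $X$, add
all edges between $\smp_{g_j}(X)$ and $\smp_{g_j}(L)$.
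\item[(ii)] For each chain of rank $j$, with bottom node $X^-$ and top node
$X^+$, add a clique on the set
\[
U=\{x\in X^+ : \text{fewer than $g_j$ points of $X^-$ precede $x$}\}.
\]
\end{enumerate}
In (i), the sample size is determined by $X$, even when $L$ is much larger.

\subsection{Analysis}

\begin{lemma}\label{lem:hier-size}
The expected number of edges of $H$ is $O(\kappa n)$.
\end{lemma}
\begin{proof}
An exit node of rank $j$ contributes at most
$4\min(2^{j+1},g_j)\,g_j=O(2^j\mu_jg_j)$ edges.

Consider a chain of rank $j$, and distinct points $x,y\in X^+$. If both lie in
$U$, then both are among the first $g_j+1$ points of $X^-\cup\{x,y\}$. This set
has at least $2^j$ points, so the probability of this event is at most
$((g_j+1)/2^j)^2$. There are fewer than $2\cdot4^j$ pairs, so the clique has
$O(\min(2^j,g_j)^2)=O(2^j\mu_jg_j)$ edges in expectation.

There are at most $n/2^j$ exit nodes and at most $n/2^j$ chains of rank $j$.
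The claim follows from Lemma~\ref{lem:width}(d).
\end{proof}

Fix an attack $B$. For a node $L$, let $S_j(L)$ be the union of the exit nodes
of rank $j$ that have $L$ as a partner. These are the nodes that rely on
$\smp_{g_j}(L)$. If this sample is destroyed, we give up either them or $L$,
whichever is cheaper. Formally, let $D$ be the union of
\begin{itemize}
\item the $(1-\nu)$-shadow of $B$, and
\item the smaller of the two sets $L$ and $S_j(L)$, for every node $L$ and
every $j$ such that $\beta(L)\le1-\nu$ and $\smp_{g_j}(L)\subseteq B$.
\end{itemize}
An attacked leaf has density $1$, so $B\subseteq D$.

\begin{lemma}\label{lem:hier-loss}
We have $\Ex|D\setminus B|\le22\nu|B|$.
\end{lemma}
\begin{proof}
The shadow contains $B$, and by Lemma~\ref{lem:shadow} it has at most
$|B|/(1-\nu)\le(1+2\nu)|B|$ points.

Fix $j$, and let $\omega_j(L)=\min(|L|,|S_j(L)|)$. Consider a node $W$. If a
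proper descendant $L$ of $W$ is a partner of $X$, then $X$ is $L$, a child of
$L$, or a sibling of $L$. In each case $X\subseteq W$. The exit nodes of rank
$j$ are disjoint, and each has at most four partners. So the proper descendants
of $W$ have total weight at most $4|W|$. Since $\omega_j(W)\le|W|$,
Lemma~\ref{lem:shadow} applies with $\gamma=5$.

By Lemmas~\ref{lem:sample} and~\ref{lem:width}(b), the expected total size of
the sets of the second kind is at most
\[
\sum_j\ \sum_{L:\,\beta(L)\le1-\nu}\omega_j(L)\beta(L)^{g_j}
\le\sum_j\nu2^{-j}\sum_L\omega_j(L)\beta(L)^2
\le\sum_j\nu2^{-j}\cdot10|B|=20\nu|B|.\qedhere
\]
\end{proof}

A node is \emph{good} if it contains a point outside $D$. Good nodes have
leaders, and their ancestors are good. Two points are \emph{joined} if they are
equal or adjacent.

\begin{lemma}\label{lem:leaders}
The following hold in $H$.
\begin{enumerate}
\item[(A)] The leader of a good non-root node is joined to the leader of its
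parent.
\item[(B)] If a designated child $Z$ and a sibling $X$ of $Z$ are both good,
then $\ell(X)$ and $\ell(Z)$ are joined.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $X$ be a good exit node of rank $j$, and let $L$ be a good partner of $X$.
We claim that
\begin{equation}\label{eq:alive}
\smp_{g_j}(L)\not\subseteq B .
\end{equation}
Indeed, $\beta(L)\le1-\nu$, because $L$ is not contained in the shadow. If
\eqref{eq:alive} failed, then $D$ would contain $L$ or $S_j(L)\supseteq X$, and
one of the two nodes would not be good. Applying \eqref{eq:alive} to $L$, and
to $X$ as its own partner, shows that step (i) joins $\ell(X)$ and $\ell(L)$.

This proves (B). If $X$ is not the largest child, then it is an exit node with
partner $Z$. Otherwise, $Z$ is an exit node with partner $X$. It also proves
(A) for exit nodes.

It remains to consider a good node $X$ whose parent $Y$ has the same rank $j$.
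Take $u\in X\setminus D$, and let $X_0$ be the lowest ancestor of $u$ of rank
$j$. Then $X_0$, $X$ and $Y$ lie on one chain, and
$X^-\subseteq X_0\subseteq X\subseteq Y\subseteq X^+$. We have
$\smp_{g_j}(X_0)\not\subseteq B$. This is clear if $X_0$ is the leaf $u$.
Otherwise, the child of $X_0$ that contains $u$ is a good exit node of some
rank $j'<j$, and we use \eqref{eq:alive} and $g_{j'}\le g_j$. Thus fewer than
$g_j$ points of $X^-$ precede $\ell(X_0)$. Neither $\ell(X)$ nor $\ell(Y)$ comes
after $\ell(X_0)$, so both belong to the clique $U$.
\end{proof}

We summarize the three lemmas.

\begin{theorem}\label{thm:hier}
For every hierarchy and every $\nu\in(0,1/2]$, the graph $H$ has $O(\kappa n)$
edges in expectation. For every attack $B$, there is a random set
$D\supseteq B$, with $\Ex|D\setminus B|\le22\nu|B|$, for which (A) and (B)
hold.
\end{theorem}

\section{Reliable spanners for general metrics}\label{sec:general}

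Two nearby points may be separated very high in a hierarchy, so we also need
connections between nodes of the same level. These come from the following
variant of sparse partitions \cite{AP90,JLN05}.

\begin{definition}\label{def:partition}
Let $t\ge0$ and $\tau\ge2$. A metric \emph{admits $(t,\tau)$-partitions} if,
for every $r>0$, there is a random partition of $P$ into clusters of diameter
at most $tr$, together with a list $\List(x)$ of clusters for each point $x$,
such that:
\begin{enumerate}
\item[(i)] if $\mathsf d(x,y)\le r$, then the cluster of $x$ is in $\List(y)$
or the cluster of $y$ is in $\List(x)$;
\item[(ii)] for every $x$, we have $\Ex|\List(x)|\le\tau$;
\item[(iii)] for every $x$, the expected number of clusters that meet the
closed ball $\ball(x,r)$ is at most $\tau^2$.
\end{enumerate}
\end{definition}

Taking $y=x$ in (i) shows that $\List(x)$ contains the cluster of $x$. If every
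ball of radius $r$ meets at most $\tau$ clusters in expectation, one can simply
list them all. Shorter lists will save a factor of two in the stretch. Recall
that a metric has doubling dimension $d$ if every ball can be covered by $2^d$
balls of half the radius.

\begin{lemma}\label{lem:partition}
Let $k\ge1$ be an integer. Every $n$-point metric admits
$(2k-2,\,2n^{1/k})$-partitions. Every metric of doubling dimension $d$ admits
$(4k-2,\,2\cdot4^{d/k})$-partitions.
\end{lemma}
\begin{proof}
Fix $r$. We use a set $A\subseteq P$ such that every point is within distance
$\rho$ of $A$, and every ball of radius $kr+\rho$ contains at most $m$ points
of $A$. For the first claim, take $A=P$, $\rho=0$ and $m=n$. For the second,
take a maximal set with pairwise distances greater than $\rho=kr$. Then
$m=4^d$ works, since a ball of radius $2kr$ is covered by $4^d$ balls of radius
$kr/2$.

Let $q=m^{1/k}$. Give each $z\in A$ an independent shift
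$\delta_z\in\{0,\dots,k-1\}$, with $\Prob[\delta_z\ge i]=q^{-i}$ for
$0\le i<k$. The \emph{score} of $z$ at $x$ is $r\delta_z-\mathsf d(z,x)$. In
every comparison of scores, ties are broken by one fixed order on $A$. The
\emph{winner} at $x$ is the element of highest score, and the cluster $C_z$
consists of the points at which $z$ wins. A winning score is at least $-\rho$.
So $C_z\subseteq\ball(z,(k-1)r+\rho)$, which gives the diameter bounds.

Let $\List(x)$ consist of the clusters of those $y\in\ball(x,r)$ whose winning
score is at least the winning score at $x$, in the above comparison. Then (i)
holds.

Suppose $y\in C_z\cap\ball(x,r)$. Moving from $y$ to $x$ changes each score by
at most $r$. So $z$ would win at $x$ if $\delta_z$ were increased by $2$. If,
in addition, the winning score at $y$ is at least that at $x$, then an increase
by $1$ is enough. For $b\in\{1,2\}$, let $E_z^b$ be the event that $z$ wins at
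$x$ after $\delta_z$ is increased by $b$.

Condition on the other shifts, and let $a$ be the smallest nonnegative integer
such that $z$ would win at $x$ with shift $a$. Then $E_z^b$ is the event
$\delta_z\ge a-b$, and has probability at most $q^{b-a}$. If $a<k$, this is
$q^b$ times the conditional probability that $z$ wins at $x$. If $a\ge k$, it
is at most $q^b/m$. Hence
\[
\Prob[E_z^b]\le q^b\bigl(\Prob[z\text{ wins at }x]+1/m\bigr).
\]
Only the at most $m$ points of $A\cap\ball(x,kr+\rho)$ can have a cluster that
meets $\ball(x,r)$. Summing over them gives at most $2q^b$. This proves (ii)
and (iii) with $\tau=2q$.
\end{proof}

\subsection{Construction}\label{sec:general-constr}

Assume that $P$ admits $(t,\tau)$-partitions. Given $\eps\in(0,1)$, set
$\eta=\eps/20$ and $\Lambda=4/\eta$. We describe a graph $G$ for one base scale
$r_0$ of Lemma~\ref{lem:scales}. Write $r_i=r_0\Lambda^i$.

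\paragraph{The hierarchy.}
We proceed level by level, and each node $X$ gets a \emph{center} $c_X\in X$.
The nodes of level $0$ are the single points. Nodes of the same level are
compared by cardinality, with ties broken by a fixed order on their centers.

Two distinct nodes of level $i$ are \emph{neighbors} if their centers are at
distance at most $r_i$. A node of level $i$ is \emph{dominant} if it is larger
than every other node of level $i$ whose center is within distance $2r_i$ of
its own. Otherwise it is \emph{light}. The centers of two dominant nodes are
more than $2r_i$ apart. So all neighbors of a dominant node are light, and a
light node has at most one dominant neighbor.

To form level $i+1$, each light node $X$ of level $i$ picks a larger node $X'$
whose center is within distance $2r_i$ of $c_X$. Then every node of level $i$
flips a fair coin, and we apply two rules.
\begin{enumerate}
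\item[(M1)] A light node that has a dominant neighbor attaches to that
neighbor.
\item[(M2)] Any other light node $X$ attaches to $X'$ if $X$ shows tails and
$X'$ shows heads.
\end{enumerate}
A node that receives an attachment is dominant or shows heads. In the first
case it does not attach, and in the second it can attach only to a dominant
node. So the attachments form a forest of depth at most two. Each tree of this
forest becomes a node of level $i+1$. Its children are the members of the tree,
its designated child is the root of the tree, and its center is the center of
that root. We stop when one node remains. This happens eventually, because the
largest node absorbs all others once $r_i\ge\diam(P)$.

Let $H$ be the graph of Section~\ref{sec:hier-constr} for this hierarchy.

\paragraph{The pools.}
For each level $i$, draw a partition with lists, as in
Definition~\ref{def:partition}, for $r=r_i$. The coins, the partitions, and the
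order of $P$ are mutually independent. For a cluster $C$ of this partition, the
\emph{pool of rank $j$} in $C$ is the union of the light nodes of level $i$ and
rank $j$ whose centers lie in $C$. Empty pools are ignored.

To \emph{link} a light node $Y$ of rank $a$ to a pool $Q$ of rank $j$ means to
add all edges between $\smp_{g_a}(Y)$ and $\smp_{g_j}(Q)$. Let
$\Delta=\lceil4(\lambda+\log\tau)\rceil$. For each light node $Y$, of level $i$
and rank $a$, we use the partition of level $i$ as follows.
\begin{enumerate}
\item[(L1)] If $a<\Delta$, link $Y$ to all pools of rank less than $\Delta$ in
the clusters of $\List(c_Y)$.
\item[(L2)] If $a\ge\Delta$, link $Y$ to all pools of rank at most $a$ in the
clusters that meet $\ball(c_Y,r_i)$.
\end{enumerate}
In both cases $Y$ is linked to its own pool. The graph $G$ is the union of $H$
and all the links.

\subsection{Analysis}

\begin{lemma}\label{lem:light}
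Every node $X$ of level $i$ is contained in $\ball(c_X,\eta r_i)$. For every
point $x$ and every $j$, the expected number of light nodes of rank $j$ that
contain $x$, over all levels, is at most $4$.
\end{lemma}
\begin{proof}
A path of attachments at level $i$ consists of at most one step of type (M2),
followed by at most one of type (M1). So the center of a child is within $3r_i$
of the center of its parent. The first claim follows by induction, as
$\eta r_i+3r_i\le4r_i=\eta r_{i+1}$.

Condition on the levels up to $i$, and suppose that the node of level $i$
containing $x$ is light and has rank $j$. With probability at least $1/4$ it
attaches to a larger node, and then all its proper ancestors have rank greater
than $j$. So the number in question exceeds an integer $b\ge0$ with probability
at most $(3/4)^b$. Summing over $b$ gives the bound.
\end{proof}

\begin{lemma}\label{lem:size}
The expected number of edges of $G$ is $O(\kappa\,n\,\tau\log^3\tau)$.
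\end{lemma}
\begin{proof}
The graph $H$ contributes $O(\kappa n)$ edges. By Lemma~\ref{lem:light}, there
are at most $4n/2^a$ light nodes of rank $a$ in expectation. The partitions are
independent of the hierarchy, so the bounds of Definition~\ref{def:partition}
apply to the centers of these nodes.

We have $g_\Delta=O(\Delta^2/\nu)$ and $\Delta=O(\lambda\log\tau)$. By
Lemma~\ref{lem:width}(d), rule (L1) contributes at most
\[
\sum_{a<\Delta}\frac{4n}{2^a}\cdot\tau\Delta\cdot\min(2^{a+1},g_a)\,g_\Delta
=O\Bigl(\frac{n\tau\Delta^3}{\nu}\sum_a\mu_a\Bigr)
=O(\kappa\,n\,\tau\log^3\tau).
\]
By Lemma~\ref{lem:width}(c), rule (L2) contributes at most
\[
\sum_{a\ge\Delta}\frac{4n}{2^a}\cdot\tau^2(a+1)\cdot g_a^2
=O(n\tau^22^{-\Delta/4})=O(n\tau).\qedhere
\]
\end{proof}

Fix an attack $B$, and let $D$ be the set of Theorem~\ref{thm:hier}. Let $D^+$
be the union of $D$ with every light node or pool $Q$ such that
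$\smp_{g_j}(Q)\subseteq B$, where $j$ is the rank of $Q$.

\begin{lemma}\label{lem:loss}
We have $\Ex|D^+\setminus B|\le30\nu|B|$.
\end{lemma}
\begin{proof}
Condition on the hierarchy and the partitions. Let $b_j$ be the sum of
$|X\cap B|$ over the light nodes $X$ of rank $j$. The pools of a level are
disjoint unions of its light nodes, so the same sum over the pools of rank $j$
also equals $b_j$. By Theorem~\ref{thm:hier} and Lemma~\ref{lem:sample}, the
conditional expectation of $|D^+\setminus B|$ is at most
$22\nu|B|+\sum_j2b_j/g_j$. Now $\Ex\,b_j\le4|B|$ by Lemma~\ref{lem:light}, and
$\sum_j1/g_j\le\nu$ by Lemma~\ref{lem:width}(a).
\end{proof}

\begin{lemma}\label{lem:stretch}
If $u,w\notin D^+$ satisfy \eqref{eq:scale} for some $i$, then $G\setminus B$
contains a path between them of length at most
$(2t+1)(1+\eps)\,\mathsf d(u,w)$.
\end{lemma}
\begin{proof}
Nodes of level at most $i$ have diameter at most $2\eta r_i<\mathsf d(u,w)$. So
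the root is above level $i$, and $u$ and $w$ lie in distinct nodes $X$ and $Y$
of level $i$. These are neighbors, since
$\mathsf d(c_X,c_Y)\le\mathsf d(u,w)+2\eta r_i\le r_i$.

All ancestors of $u$ are good. By (A), their leaders form a walk from $u$ to
$\ell(X)$, of length at most $\sum_{i'\le i}2\eta r_{i'}\le4\eta r_i$. The same
holds for $w$ and $\ell(Y)$. Leaders are never in $B$, so it remains to connect
$\ell(X)$ to $\ell(Y)$.

Suppose one of $X,Y$ is dominant. Then it is a designated child, and the other
is its sibling by (M1). By (B), their leaders are joined, by an edge of length
at most $(1+2\eta)r_i$.

Suppose both are light. We claim that one of them is linked to the pool of the
other. If both ranks are less than $\Delta$, this follows from (L1) and
Definition~\ref{def:partition}(i). Otherwise it follows from (L2), applied to a
node of maximum rank among the two. So assume that both are linked to the pool
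$Q$ of $X$. None of $X$, $Y$ and $Q$ is contained in $D^+$, so each has its
leader in its sample. Thus $\ell(Q)$ is joined to both $\ell(X)$ and $\ell(Y)$.
The point $\ell(Q)$ lies in a node of level $i$ whose center is in the cluster
of $c_X$. Hence
\[
\mathsf d(\ell(X),\ell(Q))\le(t+2\eta)r_i
\qquad\text{and}\qquad
\mathsf d(\ell(Q),\ell(Y))\le(t+1+2\eta)r_i .
\]

In both cases the total length is at most $(2t+1+12\eta)r_i$. The claim follows
from \eqref{eq:scale}, because $(1+12\eta)/(1-3\eta)\le1+\eps$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\vartheta,\eps\in(0,1)$. Every $n$-point metric that admits
$(t,\tau)$-partitions has a $\vartheta$-reliable $(2t+1)(1+\eps)$-spanner in
expectation, which always has at most
$\Ot(\eps^{-2}\vartheta^{-1})\,n\,\tau\log^3\tau$ edges.
\end{theorem}
\begin{proof}
There are $N=\Ot(\eps^{-1})$ base scales. Build the graph $G$ for each of them
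with $\nu=\vartheta/(60N)$, and take the union. By Lemmas~\ref{lem:scales}
and~\ref{lem:stretch}, the union of the $N$ sets $D^+$ is a damaged set. By
Lemma~\ref{lem:loss}, the expected loss is at most $\vartheta|B|/2$. By
Lemma~\ref{lem:size}, the expected size is $O(N\kappa\,n\,\tau\log^3\tau)$, and
$N\kappa=\Ot(\eps^{-2}\vartheta^{-1})$.

Finally, condition on the size being at most twice its expectation. This event
does not depend on $B$, and has probability at least $1/2$. So the conditioning
at most doubles the expected loss.
\end{proof}

\begin{theorem}\label{thm:general}
Let $\vartheta,\eps\in(0,1)$, and let $k\ge1$ be an integer. Every $n$-point
metric has spanners that are $\vartheta$-reliable in expectation, with
\begin{enumerate}
\item[(a)] stretch $(4k+1)(1+\eps)$ and
$\Ot(\eps^{-5}\vartheta^{-1})\,n^{1+1/k}$ edges;
\item[(b)] stretch $O(\log n)$ and $\Ot(\vartheta^{-1})\,n$ edges;
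\item[(c)] stretch $O(k)$ and $\Ot(\vartheta^{-1})\,2^{O(d/k)}n$ edges, where
$d$ is the doubling dimension.
\end{enumerate}
\end{theorem}
\begin{proof}
For (a), let $k'=\lceil(1+\eps/3)k\rceil$ and $q=n^{1/k'}$. Apply
Theorem~\ref{thm:main}, with $\eps/3$ in place of $\eps$, to the
$(2k'-2,2q)$-partitions of Lemma~\ref{lem:partition}. The stretch is
\[
(4k'-3)(1+\eps/3)\le(4k+1)(1+\eps/3)^2\le(4k+1)(1+\eps).
\]
For the size, note that $q\log^3(2q)=O(\eps^{-3}q^{1+\eps/3})$ and
$q^{1+\eps/3}\le n^{1/k}$. Part (b) is (a) with $k=\lceil\log n\rceil$ and
$\eps=1/2$. Part (c) follows from Theorem~\ref{thm:main} with $\eps=1/2$, and
the second claim of Lemma~\ref{lem:partition}.
\end{proof}

\begin{remark}
For fixed $\vartheta,\eps$ and $k\le\log n$, the stretch in (a) and (b) is
optimal up to a constant factor, even without failures. We recall the standard
argument; compare \cite{ADDJS93,RR98}. Take an $s$-spanner of the metric of a
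connected unweighted graph of girth greater than $s+1$, and replace each
spanner edge by a shortest path. A closed walk shorter than the girth uses
every edge an even number of times. So each edge of the graph is a sum, modulo
$2$, of these paths, and the spanner has at least as many edges as the graph.
For any constant $C$ and large $n$, there are graphs with more than
$Cn^{1+1/k}$ edges and girth $\Omega(k)$, for all $2\le k\le\log n$
\cite{ES63}.
\end{remark}

\subsection{Probabilistic bound}\label{sec:prob}

As observed in \cite{BHO19}, a guarantee in expectation can be amplified by
repetition. Let $p\in(0,1)$, and take the union of $\lceil\log(1/p)\rceil$
independent spanners with parameter $\vartheta/2$. By Markov's inequality, each
has loss greater than $\vartheta|B|$ with probability at most $1/2$. Adding
edges cannot increase the loss. So, for every fixed attack, the union has loss
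at most $\vartheta|B|$ with probability at least $1-p$. This applies equally to
the spanners of the next section.

\section{Reliable spanners for trees and minor-free graphs}\label{sec:trees}

In a tree, the designated children can serve as hubs, and no pools are needed.
This gives the optimal stretch.

\subsection{Construction}

Let $P$ be a set of $n$ vertices of a weighted tree, and let $\mathsf d$ be the
distance in the tree. The other vertices are not available to the spanner. Root
the tree, regard its edges as segments, and attach an infinite ray above the
root. Every point then has a real \emph{depth}, and a unique ancestor at each
smaller depth.

Let $\Lambda$ be the smallest even integer that is at least $32/\eps$, and let
$\eta=1/\Lambda$. We build one hierarchy for each base scale $r_0$ of
Lemma~\ref{lem:scales} and each \emph{offset} $a\in\{0,\dots,\Lambda-1\}$. Let
$r_i=r_0\Lambda^i$ and $\sigma_i=r_0+\dots+r_{i-1}$, with $\sigma_0=0$. The
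\emph{bands} of level $i$ are the intervals
\[
[\,a\sigma_i+br_i,\ a\sigma_i+(b+1)r_i\,),\qquad b\in\mathbb Z .
\]
Two points of $P$ are in the same \emph{cell} of level $i$ if their depths lie
in the same band of level $i$, and they have the same ancestor at the smallest
depth of this band. That ancestor is the \emph{apex} of the cell.

A cell of level $i$ has diameter at most $2r_i$, so the cells of level $0$ are
single points. For $i\ge1$, both $a\sigma_i-a\sigma_{i-1}$ and $r_i$ are
multiples of $r_{i-1}$. Hence each band of level $i$ is a union of bands of
level $i-1$, and the same is true of cells.

The \emph{cap} of a cell $Y$ of level $i\ge1$ is the set of points of $Y$ at
distance less than $(\Lambda/2+1)r_{i-1}=(1/2+\eta)r_i$ from its apex. It is a
union of cells of level $i-1$. If the cap is nonempty, we make it the parent of
these cells and the designated child of $Y$. The other cells of level $i-1$ in
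$Y$ are children of $Y$. We stop at the first level with $r_i\ge2\diam(P)$, and
add a root above its cells.

The graph $G$ is the union of the graphs $H$ of Section~\ref{sec:hier-constr}
over all these hierarchies.

\subsection{Analysis}

Fix an attack $B$, and let $D^+$ be the union of the sets $D$ of
Theorem~\ref{thm:hier} over all the hierarchies.

\begin{lemma}\label{lem:tree-stretch}
Any two points $u,w\notin D^+$ are connected in $G\setminus B$ by a path of
length at most $(2+\eps)\,\mathsf d(u,w)$.
\end{lemma}
\begin{proof}
Choose $r_0$ and $i\ge1$ that satisfy \eqref{eq:scale}. Let $v$ be the lowest
common ancestor of $u$ and $w$ in the weighted tree, and assume
$\mathsf d(u,v)\le\mathsf d(w,v)$. Write the depth of $v$ as $br_i+y$, with
$b\in\mathbb Z$ and $0\le y<r_i$, and let $a=\lfloor y/\sigma_i\rfloor$. Since
$\eta r_i\le\sigma_i<2\eta r_i$, we have $a<\Lambda$. Consider the hierarchy
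with this base scale and offset.

Let $o$ be the ancestor of $v$ at depth $a\sigma_i+br_i$. Then
$\mathsf d(o,v)<2\eta r_i$. By \eqref{eq:scale},
\[
\mathsf d(o,w)<2\eta r_i+\mathsf d(u,w)\le r_i
\quad\text{and}\quad
\mathsf d(o,u)<2\eta r_i+\tfrac12\mathsf d(u,w)\le(\tfrac12+\eta)r_i .
\]
So $u$ and $w$ lie in the cell of level $i$ with apex $o$, and $u$ lies in its
cap $Z$. In particular, $Z$ is good.

Let $X$ and $X'$ be the cells of level $i-1$ that contain $u$ and $w$. By (A),
there is a walk along leaders from $u$ to $\ell(X)$. For each level $i'<i$, it
uses at most two edges, both inside a cell of level $i'$. So its length is at
most $4\sigma_i\le8\eta r_i$. The same holds for $w$ and $\ell(X')$.

The node $X$ is a child of $Z$, and $X'$ is a child or a sibling of $Z$. By (A)
and (B), the point $z=\ell(Z)$ is joined to both $\ell(X)$ and $\ell(X')$.
These two leaders are within $2\eta r_i$ of $u$ and $w$, respectively.
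Therefore the two middle edges have total length at most
\[
4\eta r_i+\mathsf d(u,o)+\mathsf d(w,o)+2\,\mathsf d(o,z)
\le4\eta r_i+\bigl(\mathsf d(u,w)+4\eta r_i\bigr)+(1+2\eta)r_i .
\]
The whole walk has length at most $\mathsf d(u,w)+(1+26\eta)r_i$. The claim
follows from \eqref{eq:scale}, because
$(1+26\eta)/(1-3\eta)\le1+32\eta\le1+\eps$.
\end{proof}

\begin{theorem}\label{thm:tree}
Let $\vartheta,\eps\in(0,1)$. Any $n$ vertices of a weighted tree have a
$\vartheta$-reliable $(2+\eps)$-spanner in expectation, which always has at
most $\Ot(\eps^{-4}\vartheta^{-1})\,n$ edges.
\end{theorem}
\begin{proof}
There are $N=\Ot(\eps^{-2})$ hierarchies. Set $\nu=\vartheta/(44N)$. By
Lemma~\ref{lem:tree-stretch} and Theorem~\ref{thm:hier}, the expected loss is
at most $\vartheta|B|/2$, and the expected size is $O(N\kappa n)$. Condition on
the size as in the proof of Theorem~\ref{thm:main}.
\end{proof}

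To pass from trees to minor-free graphs, we use the tree covers of Chang,
Conroy, Le, Milenkovi\'c, Solomon and Than.

\begin{theorem}[\cite{CCL24}]\label{thm:cover}
For every $\eps\in(0,1)$ and every weighted $K_h$-minor-free graph, there are
$2^{h^{O(h)}/\eps}$ weighted trees, each containing all vertices of the graph,
with the following property. The distance between any two vertices is not
decreased in any of the trees, and in at least one tree it is increased by a
factor of at most $1+\eps$.
\end{theorem}

\begin{theorem}\label{thm:minor}
Let $\vartheta,\eps\in(0,1)$. Any $n$ vertices of a weighted $K_h$-minor-free
graph, with the shortest path metric, have a $\vartheta$-reliable
$(2+\eps)$-spanner in expectation with
$2^{h^{O(h)}/\eps}\,\Ot(\vartheta^{-1})\,n$ edges.
\end{theorem}
\begin{proof}
Take the $M$ trees of Theorem~\ref{thm:cover} for $\eps/4$. In each of them,
apply Theorem~\ref{thm:tree} to the given $n$ vertices, with parameters
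$\eps/4$ and $\vartheta/M$. Take the union of the spanners, and the union of
their damaged sets. Measuring an edge in the original metric does not increase
its length. So every pair outside the union of the damaged sets has stretch at
most $(1+\eps/4)(2+\eps/4)\le2+\eps$. The expected loss is at most
$\vartheta|B|$, and the size is $\Ot(M^2\eps^{-4}\vartheta^{-1})\,n$.
\end{proof}

\section{Conclusions}

Against oblivious attacks, reliable spanners of general metrics have the same
tradeoff between size and stretch as ordinary spanners, up to constant factors,
all the way down to linear size. For trees and minor-free graphs, linear size
is possible for every stretch greater than $2$.

We do not determine the best constant in the stretch for general metrics. With
$O(n^{1+1/k})$ edges we get about $4k$, while ordinary spanners achieve $2k-1$.
It would also be interesting to know whether the partitions in
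Theorem~\ref{thm:main} can be replaced by the assumption that every subset of
the metric has a sparse ordinary spanner.

\end{document}
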